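\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[linktocpage]{hyperref}

\title{Infinite configurations in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\NN}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathrm M}
\newcommand{\HH}{\mathcal H}
\newcommand{\comb}[2]{#1^{(#2)}}
\newcommand{\inj}[2]{#1^{\langle #2\rangle}}
\newcommand{\st}{\, : \,}
\newcommand{\Ic}{{\rm Incr}(\NN)}
\newcommand{\emb}{\hookrightarrow}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
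\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Suppose that each $k$-subset of $\NN$ is an edge of a random hypergraph with probability at least $\lambda$, the edges being arbitrarily dependent. For every $k$ and every $k$-uniform hypergraph $H$ on $(\NN,<)$, we identify the threshold for $\lambda$ beyond which a copy of $H$ must appear. It is a Tur\'an density of finite directed hypergraphs, and it equals the supremum of the thresholds of the finite parts of $H$. The case of graphs is due to Fremlin and Talagrand. The result follows from a measure version of the infinite Ramsey theorem, which we prove by constructing an exchangeable array of iterated ultrafilter limits.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the infinite configurations that a random hypergraph on $\NN$ is bound to contain, when all that is known is a lower bound for the probability of each edge. The subject goes back to Erd\H os and Hajnal \cite{EH}, and for graphs it was worked out by Fremlin and Talagrand \cite{FT}. Here we deal with hypergraphs of any uniformity, and with all configurations at once.

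Fix $k\ge2$ and write $\comb\NN k$ for the set of increasing $k$-tuples of natural numbers. A \emph{random $k$-graph} $\X$ is a family of events $\X_e$, $e\in\comb\NN k$, in a probability space $(\Omega,\mathcal A,\mu)$. Each $x\in\Omega$ gives a hypergraph $\X(x):=\{e\st x\in\X_e\}$. Erd\H os and Hajnal started from the question whether Ramsey's theorem \cite{Ra} survives in this setting.

\begin{problem}\label{pramsey}
Assume that $\mu(\X_e)\ge\lambda>0$ for all $e\in\comb\NN k$. Must $\X(x)$ contain an infinite clique for some $x\in\Omega$? If not, what takes the place of the clique?
\end{problem}

The answer to the first question is negative for every $\lambda<1$: colour the natural numbers independently with a large finite number of colours, and keep the tuples whose entries have distinct colours. One is thus led to replace the clique with an arbitrary $H\subseteq\comb\NN k$. We write $H\emb\X(x)$ if some strictly increasing map $\NN\to\NN$ sends all the edges of $H$ to edges of $\X(x)$.

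\begin{problem}\label{pthreshold}
Given a non-empty $H\subseteq\comb\NN k$, find the threshold
\[
\lambda_c(H):=\sup\Big\{\inf_{e}\mu(\X_e)\st H\not\emb\X(x)\text{ for all }x\in\Omega\Big\}.
\]
\end{problem}

For $k=2$, Fremlin and Talagrand \cite{FT} gave an algorithm which solves Problem \ref{pthreshold} for finite $H$, and proved that the threshold of an infinite graph is the supremum of the thresholds of its finite subgraphs. Berarducci, Majer and Novaga \cite{BMN} found another approach, based on exchangeable measures, and recovered the value $1/2$ for the infinite increasing path. Much less is known for $k\ge3$. Paths with two edges were studied by Trotter and Winkler \cite{TW}. Majer and Novaga \cite{MN} computed the thresholds for the infinite paths in which consecutive edges have one prescribed relative position, obtaining $1-1/k$ for the tight path. To our knowledge, no general result on infinite configurations was available for any $k\ge3$.

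Our answer to Problem \ref{pramsey} is that the clique has to be replaced by the infinite blow-up of a finite \emph{directed} hypergraph, and that no density is lost in doing so. If $D$ is a set of $k$-tuples of distinct elements of $\{0,\dots,n-1\}$, not necessarily increasing, let
\begin{equation}\label{blowup}
D^\infty:=\big\{(i_1,\dots,i_k)\in\comb\NN k\st(i_1\bmod n,\dots,i_k\bmod n)\in D\big\}.
\end{equation}
We prove in Theorem \ref{ramsey} that, \emph{if $\mu(\X_e)\ge\lambda$ for all $e$, then for every $n\ge k$ there is such a $D$, with at least $\lambda\,n(n-1)\cdots(n-k+1)$ elements, for which $D^\infty\emb\X(x)$ with positive probability.}

This statement is strong enough to settle Problem \ref{pthreshold}. In Theorem \ref{threshold} and Corollary \ref{compact} we show that, for every $k$ and every $H$,
\begin{equation}\label{main}
\lambda_c(H)=\lim_{n\to\infty}t_n(H)=\sup\big\{\lambda_c(H')\st \emptyset\ne H'\subseteq H,\ H'\text{ finite}\big\},
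\end{equation}
where $t_n(H)$ is the largest density of a directed $k$-graph on $n$ vertices which receives no morphism from $H$. The error in the limit is at most $\binom k2/n$. The first equality also holds for arbitrary families of configurations, and comes with the optimal lower bound for the probability that one of them appears. In particular it applies to the following problem, which was solved in \cite[Section 5]{BMN} for $k=2$ and $F$ finite.

\begin{problem}\label{pdual}
Given a directed $k$-graph $F$, of any cardinality, how large can $\inf_e\mu(\X_e)$ be if every $\X(x)$ admits a morphism to $F$?
\end{problem}

The solution is given in Section \ref{secexamples}, together with some other consequences of \eqref{main}. For instance, let $F$ be a finite undirected $k$-graph with Tur\'an density $\pi(F)$. If each vertex of $F$ is replaced by an infinite set, the resulting configuration has threshold
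\[
1-\frac{1-\pi(F)}{k!}
\]
(Theorem \ref{stone}). Thus the threshold for a complete $k$-partite $k$-graph with infinite parts is $1-1/k!$. The same formula shows that the numerical evaluation of \eqref{main} contains the hypergraph Tur\'an problem, so that a closed expression for every $H$ is not to be expected. In Section \ref{secpaths} we look at the critical value itself, and prove that for $k=3$ the bound $\mu(\X_e)\ge2/3$ already forces an infinite tight path. The equality case is not covered by \cite{MN}.

Let us describe the method. The arguments of \cite{BMN,MN} pass to a weak limit of $\X$ along a subsequence, and use ordinal ranks to control this passage. For general configurations a weak limit forgets too much: a random $3$-graph with no infinite complete tripartite subgraph can converge to one with independent edges, which contains everything (Example \ref{extour}). We use instead limits of the individual hypergraphs $\X(x)$. Given ultrafilters $p_0,p_1,\dots$ on $\NN$, the formula
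\[
Y(a_1,\dots,a_k)=\lim_{i_1\to p_{a_1}}\cdots\lim_{i_k\to p_{a_k}}\chi_{\X(x)}(i_1,\dots,i_k)
\]
defines a directed $k$-graph $Y$, and the blow-up of each finite part of $Y$ can be found inside $\X(x)$ (Section \ref{seclimits}). The heart of the paper is Theorem \ref{exch}, which says that the ultrafilters can be chosen at random so that $Y$ is exchangeable and has the same edge probability as $\X$. The difficulty is that a single ultrafilter has to serve in all the $k$ positions of the iterated limit, and the sequences on which it acts depend on the other ultrafilters. We therefore specify all the ultrafilters together, in $k$ rounds. Exchangeability over an \emph{infinite} set of labels provides the conditional independence which allows one round to follow another.

The idea of using ultrafilters in this problem comes from \cite{FT}, where the case $k=2$ is handled by means of measures on $\beta\NN$; see also \cite{Au}. We need two standard facts from probability, which are proved in Appendix \ref{appmean}. No representation theorem for random arrays is used. In fact, Kallenberg's theorem that contractable arrays have exchangeable extensions \cite{K92,K05} is a by-product of the construction (Appendix \ref{appcontr}). For finite $H$ the first equality in \eqref{main} could also be derived from that theorem, and for $k=2$ the thresholds in Sections \ref{secthr} and \ref{secexamples} should be regarded as known from \cite{FT}. What is new is the treatment of infinite configurations for $k\ge3$.

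\section{Notations}\label{secnot}

The integer $k\ge2$ is fixed, and $n\in\NN$ also stands for the set $\{0,\dots,n-1\}$. We denote by $\inj Vk$ the set of $k$-tuples of distinct elements of $V$ and, when $V$ is ordered, by $\comb Vk$ the set of increasing ones. The set of strictly increasing maps $\NN\to\NN$ is $\Ic$.

A \emph{directed $k$-graph} on a non-empty set $V$ is a subset $D\subseteq\inj Vk$, whose elements are called edges. A \emph{morphism} is a map between vertex sets which, applied to each entry, sends edges to edges. We write $D\to D'$ if there is a morphism from $D$ to $D'$. An \emph{ordered $k$-graph} is a subset of $\comb\NN k$, regarded as a directed $k$-graph on $\NN$. Thus $H\emb\Gamma$ means that some $\sigma\in\Ic$ is a morphism from $H$ to $\Gamma$. A hypergraph is \emph{locally finite} if each vertex lies in finitely many edges.

A finite directed $k$-graph will always have vertex set $n$, for some $n\ge k$. Its \emph{density} and its \emph{capacity} (or Lagrangian) are
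\[
d(D):=\frac{|D|}{|\inj nk|},\qquad
c_0(D):=\max_{q}\sum_{(a_1,\dots,a_k)\in D}q_{a_1}\cdots q_{a_k},
\]
where $q$ ranges over the probability vectors on $n$. The uniform vector gives
\begin{equation}\label{capdens}
c_0(D)\ge\frac{|D|}{n^k}\ge d(D)-\frac1n\binom k2 .
\end{equation}

The \emph{blow-up} $D^\infty$ was defined in \eqref{blowup}. For an ordered $k$-graph $H$ and finite directed $k$-graphs $D,D'$ we have
\begin{equation}\label{morph}
H\to D\iff H\emb D^\infty,\qquad\qquad D^\infty\to D'\iff D\to D'.
\end{equation}
Both implications from right to left follow from $D^\infty\to D$. A morphism $h\colon H\to D$ gives the embedding $v\mapsto nv+h(v)$. A morphism $D^\infty\to D'$ gives a morphism $D\to D'$ if we select, for each residue class, a value that it takes infinitely often on that class.

A random $k$-graph is the same thing as a measurable map $\X\colon\Omega\to2^{\comb\NN k}$. For a fixed $H$, the set $\{\Gamma\st H\emb\Gamma\}$ is the projection of a closed subset of $\Ic\times2^{\comb\NN k}$. It is therefore analytic, hence universally measurable \cite[Thm.~21.10]{Ke}. In particular $\{x\st H\emb\X(x)\}$ is measurable for the completion of $\mu$.

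Throughout the paper $\M$ is a \emph{mean} on $\NN$, by which we understand a positive linear functional on the bounded real sequences which extends the usual limit. The limit along a non-principal ultrafilter is an example. We write $\M_i\,s_i$ for its value on the sequence $(s_i)$, and we set
\begin{equation}\label{delta}
\delta(\X):=\M_{i_1}\cdots\M_{i_k}\,\mu(\X_{i_1,\dots,i_k})\ \ge\ \inf_e\mu(\X_e).
\end{equation}
In an iterated mean, or in an iterated limit along non-principal ultrafilters, the rightmost operation is performed first. The result depends only on the terms with $i_1<\dots<i_k$, and the other terms may be defined arbitrarily.

\section{Limits of an ordered hypergraph}\label{seclimits}

No probability is involved in this section. We identify hypergraphs with their indicator functions, so that the next definition applies to them with $\Lambda=\{0,1\}$.

\begin{definition}\label{deflimit}
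Let $\Lambda$ be a compact metric space and let $V$ be a set. An array $Y\colon\inj Vk\to\Lambda$ is a \emph{limit} of the array $X\colon\comb\NN k\to\Lambda$ if there are non-principal ultrafilters $p_a$ on $\NN$, one for each $a\in V$, such that
\[
Y(a_1,\dots,a_k)=\lim_{i_1\to p_{a_1}}\cdots\lim_{i_k\to p_{a_k}}X(i_1,\dots,i_k)
\]
for all $(a_1,\dots,a_k)\in\inj Vk$.
\end{definition}

The following lemma is a variant of the usual ultrafilter proof of Ramsey's theorem.

\begin{lemma}\label{embed}
Let $H,\Gamma$ be ordered $k$-graphs, let $D$ be a limit of $\Gamma$, and let $h\colon H\to D$ be a morphism. Assume that, for each $v\in\NN$, the edges of $H$ containing $v$ have only finitely many different images under $h$. Then $H\emb\Gamma$.
\end{lemma}

\begin{proof}
Let $p_a$ be the ultrafilters which define $D$. For $0\le s\le k$ put
\[
\Gamma(i_1,\dots,i_s;a_{s+1},\dots,a_k):=\lim_{i_{s+1}\to p_{a_{s+1}}}\cdots\lim_{i_k\to p_{a_k}}\chi_\Gamma(i_1,\dots,i_k)\in\{0,1\}.
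\]
We choose $\sigma(0)<\sigma(1)<\cdots$ recursively. Once $\sigma(0),\dots,\sigma(v-1)$ are chosen, we require that every edge $(v_1,\dots,v_k)\in H$ satisfies
\begin{equation}\label{greedy}
\Gamma\big(\sigma(v_1),\dots,\sigma(v_s);h(v_{s+1}),\dots,h(v_k)\big)=1,
\end{equation}
where $s$ is the number of its entries smaller than $v$. For $v=0$ this says that $h$ is a morphism.

In passing from $v$ to $v+1$ the requirement changes only for the edges containing $v$. For such an edge $v_{s+1}=v$, and by \eqref{greedy} the set
\[
\big\{i\st\Gamma\big(\sigma(v_1),\dots,\sigma(v_s),i;h(v_{s+2}),\dots,h(v_k)\big)=1\big\}
\]
belongs to $p_{h(v)}$. This set depends only on the entries $v_1,\dots,v_s<v$ and on the image of the edge, so there are finitely many sets of this form. Their intersection belongs to $p_{h(v)}$ and is therefore infinite. We let $\sigma(v)$ be any element of it larger than the previous values.

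For a given edge and $v>v_k$, condition \eqref{greedy} reads $(\sigma(v_1),\dots,\sigma(v_k))\in\Gamma$.
\end{proof}

\begin{corollary}\label{corembed}
Let $D$ be a limit of the ordered $k$-graph $\Gamma$.
\begin{enumerate}
\item If $D$ has a finite vertex set, then $D^\infty\emb\Gamma$.
\item If $H$ is a locally finite ordered $k$-graph and $H\to D$, then $H\emb\Gamma$.
\end{enumerate}
\end{corollary}

\begin{remark}
The finiteness assumption in Lemma \ref{embed} cannot be dropped. Let $\Gamma$ consist of the triples $i<j<l$ with $j\not\equiv l$ modulo $i+2$. By the pigeonhole principle $\Gamma$ has no infinite clique. On the other hand, if for each $a\in\NN$ the ultrafilter $p_a$ contains all the progressions $a+m\NN$ with $m\ge1$, the corresponding limit of $\Gamma$ is the whole of $\inj\NN3$.
\end{remark}

\section{Exchangeable limits}\label{secexch}

By Corollary \ref{corembed}, Problem \ref{pramsey} calls for limits of $\X(x)$ with many edges. We begin with an example which shows that the asymptotic distribution of $\X$ does not tell which infinite configurations occur.

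\begin{example}\label{extour}
For each $i\in\NN$ choose a uniformly random tournament $T_i$ on $\{0,\dots,i\}$, and for each $j>i$ a uniformly random vertex $c_i(j)$ of $T_i$, all choices being independent. Let $\X$ consist of the triples $i<j<l$ with $(c_i(j),c_i(l))\in T_i$.

Suppose that $B_0,B_1,B_2$ are disjoint infinite sets and that every triple meeting all three is an edge. Fix $i\in B_0$, and let $u,v$ be values that $c_i$ takes infinitely often on $B_1$ and on $B_2$, respectively. Then $(u,v)$ and $(v,u)$ both belong to $T_i$, which is impossible. So $\X$ never contains an infinite complete tripartite $3$-graph.

Now restrict $\X$ to $n$ vertices, the smallest of which tends to infinity. With probability tending to $1$ each of the relevant maps $c_i$ is injective on them, and in that case the edges are independent with probability $1/2$. Hence every weak limit of $\X$ along such sets of vertices is the binomial random $3$-graph, which almost surely contains an infinite clique.
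\end{example}

A random array $Y$ indexed by $\inj\NN k$ is \emph{exchangeable} if, for every permutation $\theta$ of $\NN$, the array $Y(\theta a_1,\dots,\theta a_k)$ has the same law as $Y$. The same then holds for every injective $\theta\colon\NN\to\NN$, because on a finite set $\theta$ agrees with a permutation. We use the same terminology for families indexed by tuples of different lengths.

\begin{theorem}\label{exch}
Let $\Lambda$ be a compact metric space and let $m$ be a Borel probability measure on $\Lambda^{\comb\NN k}$. On a suitable probability space there are a random array $X\colon\comb\NN k\to\Lambda$ with law $m$ and a random array $Y\colon\inj\NN k\to\Lambda$ such that:
\begin{enumerate}
\item[a)] $Y$ is exchangeable;
\item[b)] almost surely, $Y$ is a limit of $X$;
\item[c)] for all $n\ge k$ and all continuous $\phi\colon\Lambda^{\comb nk}\to\mathbb R$,
\[
\E\,\phi\big(Y|_{\comb nk}\big)=\M_{i_0}\cdots\M_{i_{n-1}}\,
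\E\,\phi\Big(\big(X(i_{a_1},\dots,i_{a_k})\big)_{(a_1,\dots,a_k)\in\comb nk}\Big).
\]
\end{enumerate}
\end{theorem}

The proof uses the following notion. Let $U,V$ be random variables with values in compact metrizable spaces $E,F$, and let $T_i\colon E\to F$ be continuous maps. We say that $V$ is an \emph{$\M$-limit of $T_iU$ over $U$} if
\begin{equation}\label{mlimit}
\E\,\Phi(U,V)=\M_i\,\E\,\Phi(U,T_iU)\qquad\text{for all }\Phi\in C(E\times F).
\end{equation}
By Lemma \ref{stable}, for any law of $U$ this formula defines a unique joint law for $(U,V)$. It remains true for $\Phi(u,v)=g(u)\phi(v)$ with $g$ bounded Borel and $\phi$ continuous, and it implies that $V$ is almost surely a cluster point of the sequence $(T_iU)_i$.

\begin{proof}[Proof of Theorem \ref{exch}]
By a \emph{word} we mean a tuple $w$ of distinct natural numbers, its \emph{letters}, of length $|w|\le k$. The empty word is allowed. We write $a\notin w$ if $a$ is not a letter of $w$, and in this case $aw$ is obtained by putting $a$ in front of $w$.

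For $0\le r\le k$ let $K_r$ be the compact metrizable space of all maps $\NN^{k-r}\to\Lambda$, so that $K_k=\Lambda$. If $r<k$, $z\in K_r$ and $i\in\NN$, we define $z[i]\in K_{r+1}$ by setting the last variable of $z$ equal to $i$.

We shall construct a random element $Z_w$ of $K_{|w|}$ for each word $w$. It will represent the result of taking limits in the last $|w|$ variables of $X$, along the ultrafilters labelled by $w$. We put
\[
Z^r:=(Z_w)_{|w|\le r},\qquad
U^r_a:=(Z_w)_{a\notin w,\ |w|\le r},\qquad
V^r_a:=(Z_{aw})_{a\notin w,\ |w|<r}.
\]
Thus $U^r_a$ collects the variables which do not involve the letter $a$, and $V^r_a$ those which begin with $a$. By induction on $r=0,\dots,k$ we construct $Z^r$ so that:
\begin{enumerate}
\item[$(\mathrm A_r)$] the family $Z^r$ is exchangeable;
\item[$(\mathrm B_r)$] for every $a$, $V^r_a$ is an $\M$-limit of $(Z_w[i])_{a\notin w,\ |w|<r}$ over $U^r_a$.
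\end{enumerate}
For $r=0$ we take $X$ with law $m$, and we let $Z_\emptyset$ be its extension to $\NN^k$ by a constant. Both conditions are trivial. In Steps 1--3 we assume that $r<k$ and that $Z^r$ has been constructed.

\smallskip\noindent
{\it Step 1. The new variables.}
Fix $a$ and let
\[
T_iU^r_a:=(Z_w[i])_{a\notin w,\ |w|\le r}.
\]
Let $\nu_a$ be the law of a pair $(U,V)$, where $U$ is distributed as $U^r_a$ and $V$ is an $\M$-limit of $T_iU$ over $U$. Write $V=(V',V'')$, where $V'$ consists of the components with $|w|<r$ and $V''$ of those with $|w|=r$. By $(\mathrm B_r)$ and the uniqueness in \eqref{mlimit}, the pair $(U,V')$ has the same law as $(U^r_a,V^r_a)$. Let $\kappa_a$ be a regular conditional distribution of $V''$ given $(U,V')$.

We enlarge the probability space by adding the blocks
\[
N_a=(Z_{aw})_{a\notin w,\ |w|=r},\qquad a\in\NN,
\]
which are taken to be conditionally independent given $Z^r$, with conditional laws $\kappa_a(U^r_a,V^r_a)$. Each word of length $r+1$ occurs in exactly one block, so this defines $Z^{r+1}$. Since $V^{r+1}_a=(V^r_a,N_a)$, the pair $(U^r_a,V^{r+1}_a)$ has law $\nu_a$. In other words,
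\begin{equation}\label{weakB}
V^{r+1}_a\text{ is an $\M$-limit of }T_iU^r_a\text{ over }U^r_a.
\end{equation}

\smallskip\noindent
{\it Step 2. Proof of $(\mathrm A_{r+1})$.}
Let $\theta$ be a permutation of $\NN$ and set $\tilde Z_w:=Z_{\theta w}$. Define $\tilde Z^r,\tilde U^r_a,\tilde V^r_a,\tilde N_a$ from this family as above. By $(\mathrm A_r)$, $\tilde Z^r$ has the same law as $Z^r$. The measure $\nu_{\theta a}$ is determined through \eqref{mlimit} by the law of $U^r_{\theta a}$, so it becomes $\nu_a$ when the coordinates are relabelled by $\theta$. By the uniqueness of conditional distributions, the same relabelling turns $\kappa_{\theta a}$ into $\kappa_a$, outside a null set. Therefore, given $\tilde Z^r$, the blocks $\tilde N_a$ are conditionally independent with laws $\kappa_a(\tilde U^r_a,\tilde V^r_a)$. It follows that $\tilde Z^{r+1}$ has the same law as $Z^{r+1}$.

\smallskip\noindent
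{\it Step 3. Proof of $(\mathrm B_{r+1})$.}
We have to show that \eqref{weakB} holds over the larger family $U^{r+1}_a$. Let $S\subset\NN\setminus\{a\}$ be finite, and let $g$ be a continuous function of the variables $Z_w$ with $|w|\le r+1$ and all letters in $S$. We claim that
\begin{equation}\label{key}
\E\big(g\mid Z^r,N_a\big)=\E\big(g\mid Z^r\big)=\E\big(g\mid U^r_a\big).
\end{equation}
The first equality holds because $g$ is a function of $Z^r$ and of the blocks $N_b$ with $b\ne a$, and these blocks are conditionally independent of $N_a$ given $Z^r$.

For the second one we use that there are infinitely many letters. Choose a bijection $\theta\colon\NN\to\NN\setminus\{a\}$ which is the identity on $S$. The substitution $Z_w\mapsto Z_{\theta w}$ leaves $g$ unchanged and, by $(\mathrm A_{r+1})$, preserves the law of $Z^{r+1}$. Hence the pairs
\[
\big(g,\ Z^r\big)\qquad\text{and}\qquad\big(g,\ (Z_{\theta w})_{|w|\le r}\big)
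\]
have the same law. The family $(Z_{\theta w})_{|w|\le r}$ is a relabelling of $U^r_a$, which is a subfamily of $Z^r$. So Lemma \ref{contr} applies, and \eqref{key} is proved.

Let $\bar g$ be the common value in \eqref{key}, a bounded Borel function of $U^r_a$. For every continuous $\phi$ we have
\begin{align*}
\E\big(g\,\phi(V^{r+1}_a)\big)&=\E\big(\bar g\,\phi(V^{r+1}_a)\big)\\
&=\M_i\,\E\big(\bar g\,\phi(T_iU^r_a)\big)
=\M_i\,\E\big(g\,\phi(T_iU^r_a)\big).
\end{align*}
Here we used, in this order, that $V^{r+1}_a$ is a function of $(Z^r,N_a)$, property \eqref{weakB}, and that $T_iU^r_a$ is a function of $U^r_a$. By the Stone--Weierstrass theorem the products $g\phi$, as $S$ varies, span a dense subspace of the continuous functions of $(U^{r+1}_a,V^{r+1}_a)$. This gives $(\mathrm B_{r+1})$ and completes the induction.

\smallskip\noindent
{\it Step 4. Conclusion.}
Set $Y(w):=Z_w$ for $|w|=k$. Then a) follows from $(\mathrm A_k)$.

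By $(\mathrm B_k)$, almost surely, $V^k_a$ is a cluster point of the sequence $i\mapsto(Z_w[i])_{a\notin w,\,|w|<k}$ for every $a$. Fix an outcome for which this is the case. For each $a$ there is then a non-principal ultrafilter $p_a$ such that
\[
Z_{aw}=\lim_{i\to p_a}Z_w[i]\qquad\text{for all $w$ with $a\notin w$ and $|w|<k$}.
\]
Using this identity $k$ times we get
\begin{align*}
Y(a_1,\dots,a_k)&=\lim_{i_1\to p_{a_1}}Z_{(a_2,\dots,a_k)}(i_1)=\cdots\\
&=\lim_{i_1\to p_{a_1}}\cdots\lim_{i_k\to p_{a_k}}Z_\emptyset(i_1,\dots,i_k),
\end{align*}
which is b).

To prove c), let $0\le s\le n$ and $i_0,\dots,i_{s-1}\in\NN$. Let $R_s$ be the random array whose entry at $(a_1,\dots,a_k)\in\comb nk$ is
\[
Z_{(a_{t+1},\dots,a_k)}(i_{a_1},\dots,i_{a_t}),\qquad\text{where }t:=|\{j\st a_j<s\}|.
\]
Let $s<n$. Each word occurring in $R_s$ either begins with $s$ or does not contain $s$, so $R_s$ is a continuous function of $(U^k_s,V^k_s)$. Replacing each $Z_{sw}$ by $Z_w[i_s]$ turns $R_s$ into $R_{s+1}$. Hence $(\mathrm B_k)$ gives $\E\,\phi(R_s)=\M_{i_s}\E\,\phi(R_{s+1})$. Since $R_0=Y|_{\comb nk}$ and $R_n$ has entries $Z_\emptyset(i_{a_1},\dots,i_{a_k})$, we obtain c).
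\end{proof}

\begin{remark}\label{edgeprob}
Let $m$ be the law of a random $k$-graph $\X$. By a), and by c) with $n=k$, each element of $\inj\NN k$ is an edge of $Y$ with probability $\delta(\X)$.
\end{remark}

\begin{remark}
In Example \ref{extour} the increasing triples of $Y$ are independent, by c). However, by b), the triples $(a,b,c)$ and $(a,c,b)$ are never both edges of $Y$. The information lost in the weak limit is thus kept in the joint law of the different orderings of a tuple.
\end{remark}

\section{Infinite blow-ups and thresholds}\label{secthr}

The basic way of producing a random $k$-graph which avoids a given configuration is the following.

\begin{example}\label{excolour}
Let $D$ be a directed $k$-graph on $n$, and let $q$ be a probability vector attaining $c_0(D)$. On $\Omega=n^\NN$, with the product measure $q^\NN$, set
\[
\X_{i_1,\dots,i_k}:=\{x\st(x_{i_1},\dots,x_{i_k})\in D\}.
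\]
All these events have probability $c_0(D)$, and $\X(x)\to D$ for every $x$. So $H\emb\X(x)$ is possible only if $H\to D$.
\end{example}

In this example $\X(x)$ is contained in a blow-up. We now show that every random $k$-graph \emph{contains} blow-ups of the expected density. For an ordered $k$-graph $\Gamma$ and $n\ge k$ let
\[
d_n(\Gamma):=\max\big\{d(D)\st D\subseteq\inj nk,\ D^\infty\emb\Gamma\big\}.
\]
There are finitely many $D$ to consider, so $d_n$ is universally measurable.

\begin{theorem}\label{ramsey}
For every random $k$-graph $\X$ and every $n\ge k$,
\begin{equation}\label{eqramsey}
\int_\Omega d_n(\X(x))\,d\mu(x)\ge\delta(\X).
\end{equation}
In particular, if $\mu(\X_e)\ge\lambda$ for all $e\in\comb\NN k$, there is $D\subseteq\inj nk$ with $d(D)\ge\lambda$ such that
\[
\mu\big(\{x\in\Omega\st D^\infty\emb\X(x)\}\big)>0.
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{exch} to the law of $\X$, and let $Y_n:=Y\cap\inj nk$. Almost surely $Y_n$ is a limit of $X$, so $d_n(X)\ge d(Y_n)$ by Corollary \ref{corembed}. By Remark \ref{edgeprob} we have $\E\,d(Y_n)=\delta(\X)$, which proves \eqref{eqramsey}. If $\mu(\X_e)\ge\lambda$ for all $e$, then \eqref{delta} and \eqref{eqramsey} give $d_n(\X(x))\ge\lambda$ on a set of positive measure. One of the finitely many $D$ must then occur with positive probability.
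\end{proof}

We turn to Problem \ref{pthreshold}, allowing several configurations at the same time.

\begin{definition}
Let $\HH$ be any family of non-empty ordered $k$-graphs. Given a random $k$-graph $\X$, we put
\[
P(\X,\HH):=\{x\in\Omega\st H\emb\X(x)\text{ for some }H\in\HH\}.
\]
The \emph{threshold} of $\HH$ is
\[
\lambda_c(\HH):=\sup\Big\{\inf_e\mu(\X_e)\st P(\X,\HH)=\emptyset\Big\}.
\]
A directed $k$-graph $D$ is \emph{$\HH$-free} if $H\not\to D$ for all $H\in\HH$. We denote by $t_n(\HH)$ the largest density of an $\HH$-free directed $k$-graph on $n$. When $\HH=\{H\}$ we write $\lambda_c(H)$ and $t_n(H)$.
\end{definition}

\begin{theorem}\label{threshold}
For every family $\HH$ of non-empty ordered $k$-graphs,
\begin{equation}\label{formula}
\lambda_c(\HH)=\sup\big\{c_0(D)\st D\text{ finite and $\HH$-free}\big\}=\lim_{n\to\infty}t_n(\HH),
\end{equation}
and for all $n\ge k$
\begin{equation}\label{rate}
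\lambda_c(\HH)\le t_n(\HH)\le\lambda_c(\HH)+\frac1n\binom k2 .
\end{equation}
Moreover, let $\lambda>\lambda_c(\HH)$ and assume that $\mu(\X_e)\ge\lambda$ for all $e$, or just that $\delta(\X)\ge\lambda$. Then the inner measure of $P(\X,\HH)$ satisfies
\begin{equation}\label{prob}
\mu_*\big(P(\X,\HH)\big)\ge\frac{\lambda-\lambda_c(\HH)}{1-\lambda_c(\HH)}.
\end{equation}
\end{theorem}

\begin{proof}
We omit $\HH$ from the notation. Let $\X$ be any random $k$-graph, and let $\beta$ be the inner measure of $P:=P(\X,\HH)$. If $d_n(\X(x))>t_n$, then $D^\infty\emb\X(x)$ for some $D$ which is not $\HH$-free, and so $x\in P$ by \eqref{morph}. Hence $d_n(\X(x))\le t_n$ outside a set of measure at most $\beta$, and Theorem \ref{ramsey} gives
\begin{equation}\label{split}
\delta(\X)\le\beta+(1-\beta)\,t_n .
\end{equation}
When $P=\emptyset$ this yields $\inf_e\mu(\X_e)\le t_n$. Therefore $\lambda_c\le t_n$.

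Let $c$ be the supremum in \eqref{formula}. Example \ref{excolour} shows that $c\le\lambda_c$, and \eqref{capdens} shows that $t_n\le c+\binom k2/n$. Altogether
\[
c\le\lambda_c\le t_n\le c+\frac1n\binom k2\qquad\text{for all }n\ge k,
\]
which proves \eqref{formula} and \eqref{rate}. Letting $n\to\infty$ in \eqref{split} we obtain \eqref{prob}.
\end{proof}

\begin{remark}
The bound \eqref{prob} is optimal. To see this, take the complete ordered $k$-graph with probability $\beta$, and otherwise the random $k$-graph of Example \ref{excolour}, for an $\HH$-free $D$ whose capacity is close to $\lambda_c(\HH)$.
\end{remark}

The next corollary is the theorem of Fremlin and Talagrand \cite{FT} when $k=2$.

\begin{corollary}\label{compact}
For every non-empty ordered $k$-graph $H$,
\[
\lambda_c(H)=\sup\big\{\lambda_c(H')\st\emptyset\ne H'\subseteq H,\ H'\text{ has finitely many edges}\big\}.
\]
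\end{corollary}

\begin{proof}
Only the inequality $\le$ needs a proof. Fix $n\ge k$. If $D\subseteq\inj nk$ and $H\not\to D$, then by the compactness of $n^\NN$ some finite set of edges of $H$ already has no morphism to $D$. Since there are finitely many $D$, a single finite non-empty $H'\subseteq H$ works for all of them, and then $t_n(H')=t_n(H)$. By \eqref{rate},
\[
\lambda_c(H)\le t_n(H)=t_n(H')\le\lambda_c(H')+\frac1n\binom k2 .
\]
It remains to let $n\to\infty$.
\end{proof}

Since the mean $\M$ is arbitrary, Theorem \ref{threshold} says something even when $\X$ is not random. Define the \emph{iterated lower density} of an ordered $k$-graph $\Gamma$ as
\[
\underline d(\Gamma):=\liminf_{N_1\to\infty}\frac1{N_1}\sum_{i_1<N_1}\cdots\ \liminf_{N_k\to\infty}\frac1{N_k}\sum_{i_k<N_k}\chi_\Gamma(i_1,\dots,i_k).
\]

\begin{corollary}
If $\underline d(\Gamma)>\lambda_c(\HH)$, then $H\emb\Gamma$ for some $H\in\HH$. The constant $\lambda_c(\HH)$ cannot be lowered.
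\end{corollary}

\begin{proof}
Let $\M$ be the limit of the Ces\`aro averages along a non-principal ultrafilter, and let $\X$ be constantly equal to $\Gamma$. Then $\delta(\X)\ge\underline d(\Gamma)$ and \eqref{prob} applies. For the second statement take $\Gamma=\X(x)$ in Example \ref{excolour}, where $D$ is $\HH$-free and each colour $a$ has frequency $q_a$ in the sequence $x$. Then $\underline d(\Gamma)=c_0(D)$.
\end{proof}

\section{Thresholds for particular configurations}\label{secexamples}

We first describe the configurations which are forced by some $\lambda<1$, and those which are forced by every $\lambda>0$.

\begin{proposition}
Let $H$ be a non-empty ordered $k$-graph.
\begin{enumerate}
\item $\lambda_c(H)<1$ if and only if $\NN$ has a finite colouring in which the entries of each edge of $H$ get distinct colours.
\item $\lambda_c(H)=0$ if and only if $H\subseteq B_1\times\dots\times B_k$ for some pairwise disjoint sets $B_1,\dots,B_k\subseteq\NN$. Otherwise $\lambda_c(H)\ge k^{-k}$.
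\end{enumerate}
\end{proposition}

\begin{proof}
The condition in (1) says that $H\to\inj nk$ for some $n$. If it holds then $t_n(H)<1$ for that $n$, and if it fails then $t_n(H)=1$ for all $n$. The condition in (2) says that $H$ has a morphism to a single directed edge. If it holds then $t_n(H)=0$ for all $n$. If it fails, a single edge is $\{H\}$-free, and it has capacity $k^{-k}$. In each case we conclude by Theorem \ref{threshold}.
\end{proof}

Next we answer Problem \ref{pdual}.

\begin{proposition}
Let $F$ be a directed $k$-graph of any cardinality. The supremum of $\inf_e\mu(\X_e)$, over the random $k$-graphs such that $\X(x)\to F$ for all $x$, equals
\[
\sup\big\{c_0(D)\st D\text{ finite},\ D^\infty\to F\big\}.
\]
\end{proposition}

\begin{proof}
Let $\HH$ be the family of all ordered $k$-graphs with no morphism to $F$. An ordered $k$-graph $\Gamma$ satisfies $\Gamma\to F$ exactly when no member of $\HH$ embeds in it. So the first supremum is $\lambda_c(\HH)$ and, by \eqref{morph}, a finite $D$ is $\HH$-free exactly when $D^\infty\to F$. Now use \eqref{formula}.
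\end{proof}

\subsection{Undirected configurations}

An undirected $k$-graph is a family of $k$-element sets, and a morphism between two of them is a map of the vertices which sends each edge onto an edge. Given an undirected $k$-graph $F$ with at least one edge, let $s_n(F)$ be the maximum of $|G|/\binom nk$ over the undirected $k$-graphs $G$ on $n$ which receive no morphism from $F$. For finite $F$, it is a standard consequence of supersaturation that
\begin{equation}\label{turan}
\lim_{n\to\infty}s_n(F)=\pi(F),
\end{equation}
where $\pi(F)$ is the Tur\'an density, defined in the same way by forbidding only the injective morphisms (see \cite[Section 2]{Kee}).

Let $\vec F$ be the directed $k$-graph formed by all the $k!$ orderings of all the edges of $F$. For finite $F$, the relation $\vec F^\infty\emb\Gamma$ holds if and only if there are disjoint infinite sets $B_a\subset\NN$, indexed by the vertices of $F$, with the following property: whenever $\{a_1,\dots,a_k\}\in F$ and $i_j\in B_{a_j}$ for all $j$, the increasing enumeration of $\{i_1,\dots,i_k\}$ is an edge of $\Gamma$.

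\begin{theorem}\label{stone}
For every finite undirected $k$-graph $F$ with at least one edge,
\[
\lambda_c\big(\vec F^\infty\big)=1-\frac{1-\pi(F)}{k!}.
\]
In particular, the complete $k$-partite $k$-graph with infinite parts has threshold $1-1/k!$.
\end{theorem}

\begin{proof}
Given $D\subseteq\inj nk$, let $G$ be the family of the $k$-subsets of $n$ all of whose orderings lie in $D$. By \eqref{morph}, $\vec F^\infty\to D$ if and only if $\vec F\to D$, that is, if and only if $F\to G$. For a given $G$, the largest $D$ contains $k!$ orderings of each set in $G$ and $k!-1$ orderings of each of the other $k$-sets. Hence
\[
t_n\big(\vec F^\infty\big)=1-\frac{1-s_n(F)}{k!},
\]
and the result follows from \eqref{formula} and \eqref{turan}. The last statement is the case in which $F$ is a single edge.
\end{proof}

This threshold is larger than $\pi(F)$, which is the Tur\'an density of all the finite blow-ups of $F$. The difference is caused by the vertices of infinite degree, as the next result shows.

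\begin{theorem}\label{unordered}
Let $G$ be a locally finite undirected $k$-graph on $\NN$ with at least one edge. Let $\HH$ be the family of the ordered $k$-graphs which become isomorphic to $G$ when the order is forgotten. Then
\[
\lambda_c(\HH)=\sup\big\{\pi(F)\st\emptyset\ne F\subseteq G,\ F\text{ finite}\big\}.
\]
\end{theorem}

\begin{proof}
We claim that $t_n(\HH)=s_n(G)$. If $G'$ is undirected and $G\not\to G'$, then $\vec G'$ is $\HH$-free. This gives $t_n(\HH)\ge s_n(G)$.

Conversely, let $D\subseteq\inj nk$ with $d(D)>s_n(G)$. Under a random relabelling of the vertices each edge of $D$ becomes increasing with probability $1/k!$, so we may assume that $|D\cap\comb nk|>s_n(G)\binom nk$. There is then a map $h\colon\NN\to n$ sending each edge of $G$ onto the set of entries of an increasing edge of $D$. Call $u$ a predecessor of $v$ if they lie in a common edge of $G$ and $h(u)<h(v)$. As $G$ is locally finite and $h$ is bounded, every vertex has finitely many iterated predecessors. For $v=0,1,2,\dots$ we list $v$ and its iterated predecessors by non-decreasing values of $h$, skipping the vertices already listed. We get an ordering of type $\omega$ in which $h$ is increasing on each edge. With this ordering $G$ becomes a member of $\HH$, and $h$ a morphism to $D$. The claim is proved.

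By the compactness of $n^\NN$, as in Corollary \ref{compact}, $s_n(G)$ is the maximum of $s_n(F)$ over the finite non-empty $F\subseteq G$. The claim also applies to each such $F$, with isolated vertices added, and together with \eqref{rate} and \eqref{turan} it gives $0\le s_n(F)-\pi(F)\le\binom k2/n$. Therefore $t_n(\HH)=s_n(G)$ converges to $\sup_F\pi(F)$.
\end{proof}

\section{Infinite paths and the critical value}\label{secpaths}

The infinite tight path is the ordered $k$-graph
\[
\mathsf P_k:=\{(i,i+1,\dots,i+k-1)\st i\in\NN\}.
\]
Its threshold is $1-1/k$, by \cite{FT} for $k=2$ and by \cite{MN} in general. The upper bound is the case $n=k$ of \eqref{rate}. Indeed, a set $D\subseteq\inj kk$ of density greater than $1-1/k$ contains all the cyclic rotations of some tuple, and so $\mathsf P_k\to D$.

\begin{remark}
More generally, \cite{MN} considers a directed graph on the vertex set $\comb\NN k$ which is invariant under $\Ic$, and asks when a random set of its vertices contains an infinite path. The threshold is found there when the arcs are given by a single order relation. Formula \eqref{formula} needs no such restriction: one takes for $\HH$ the family of the vertex sets of all infinite paths.
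\end{remark}

Theorem \ref{threshold} does not say what happens when $\inf_e\mu(\X_e)=\lambda_c$. For locally finite configurations this question too reduces to the exchangeable case.

\begin{proposition}\label{critical}
Let $H$ be a locally finite ordered $k$-graph and let $\lambda\in[0,1]$. The following are equivalent:
\begin{enumerate}
\item[a)] there is a random $k$-graph $\X$ with $\mu(\X_e)\ge\lambda$ for all $e$, such that almost surely $H\not\emb\X(x)$;
\item[b)] there is an exchangeable random directed $k$-graph $Y$ on $\NN$ with edge probability at least $\lambda$, such that almost surely $H\not\to Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $Y$, take $\X:=Y\cap\comb\NN k$. Given $\X$, take $Y$ from Theorem \ref{exch} and use Remark \ref{edgeprob} and Corollary \ref{corembed}~(2).
\end{proof}

For $k=2$ the weak inequality $\mu(\X_e)\ge1/2$ forces an infinite path, see \cite{FT} and \cite[Theorem 4.5]{BMN}. The same phenomenon occurs for triples.

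\begin{theorem}\label{twothirds}
Let $\X$ be a random $3$-graph with $\mu(\X_e)\ge2/3$ for all $e\in\comb\NN3$. Then $\mathsf P_3\emb\X(x)$ with positive probability.
\end{theorem}

\begin{proof}
Suppose not, and take $Y$ as in Proposition \ref{critical}. Almost surely $Y$ does not contain the three cyclic rotations of a triple, since they would receive a morphism from $\mathsf P_3$. As the edge probability is at least $2/3$, almost surely
\begin{equation}\label{two}
\text{exactly two rotations of each triple in $\inj\NN3$ belong to $Y$.}
\end{equation}

Consider the directed graph on $\inj\NN2$ with an arc from $(a,b)$ to $(b,c)$ whenever $(a,b,c)\in Y$. Almost surely it has no infinite walk, so the recursion
\[
\rho(a,b):=\sup\{\rho(b,c)+1\st(a,b,c)\in Y\}
\]
defines an ordinal rank. The ranks are measurable and, outside a null set, bounded by a fixed countable ordinal \cite[Lemma 4.3]{BMN}. For each $b$ the sequence $\big(\rho(c,b),\rho(b,c)\big)_{c\ne b}$ is therefore exchangeable with values in a countable set. By de Finetti's theorem, almost surely, each value occurring in it occurs infinitely often.

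Fix an outcome with all these properties. Choose $a\ne b$ so as to minimize $\max\{\rho(a,b),\rho(b,a)\}$, and name them so that $\rho(a,b)\le\rho(b,a)$. There is $c\notin\{a,b\}$ with $\rho(c,b)=\rho(a,b)$ and $\rho(b,c)=\rho(b,a)$. Since $\rho(a,b)\le\rho(b,c)$, the triple $(a,b,c)$ is not in $Y$. By \eqref{two} we get $(b,c,a)\in Y$, whence
\[
\rho(c,a)<\rho(b,c)=\rho(b,a).
\]
Exchanging the roles of $a$ and $c$ we also get $\rho(a,c)<\rho(b,a)$. This contradicts the choice of $a$ and $b$.
\end{proof}

We do not know whether $\mu(\X_e)\ge1-1/k$ forces a copy of $\mathsf P_k$ when $k\ge4$.

\appendix

\section{Limits along a mean}\label{appmean}

We prove here the two facts used in Section \ref{secexch}. The first is a form of the compactness principle for stable convergence, see \cite{Re,Al}.

\begin{lemma}\label{stable}
Let $E,F$ be compact metrizable spaces, let $T_i\colon E\to F$ be continuous maps, and let $\nu$ be a Borel probability measure on $E$.
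\begin{enumerate}
\item There is a unique Borel probability measure $\hat\nu$ on $E\times F$ such that
\begin{equation}\label{hatnu}
\int\Phi\,d\hat\nu=\M_i\int\Phi(u,T_iu)\,d\nu(u)
\end{equation}
for all $\Phi\in C(E\times F)$. Its first marginal is $\nu$.
\item Equality \eqref{hatnu} also holds for $\Phi(u,v)=g(u)\phi(v)$, with $g$ bounded Borel and $\phi\in C(F)$.
\item For $\hat\nu$-almost every $(u,v)$, the point $v$ is a cluster point of the sequence $(T_iu)_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{hatnu} is a positive linear functional on $C(E\times F)$, equal to $\int\Phi\,d\nu$ when $\Phi$ depends only on $u$. So (1) follows from the Riesz representation theorem.

For a fixed $\phi$, both sides of \eqref{hatnu} are linear in $g$ and bounded in absolute value by $\|\phi\|_\infty\|g\|_{L^1(\nu)}$. They agree on $C(E)$, which is dense in $L^1(\nu)$. This proves (2).

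Let $O$ belong to a countable base of $F$, and let $B_O$ be the Borel set of those $u$ such that $T_iu\in O$ for only finitely many $i$. Take $\phi\in C(F)$ positive on $O$ and zero elsewhere. By dominated convergence $\int_{B_O}\phi(T_iu)\,d\nu\to0$, so (2) with $g=\chi_{B_O}$ gives $\hat\nu(B_O\times O)=0$. If $v$ is not a cluster point of $(T_iu)_i$, then $(u,v)$ lies in one of these countably many null sets. This proves (3).
\end{proof}

The second fact is Kallenberg's contraction lemma \cite[Lemma 1.3]{K05}.

\begin{lemma}\label{contr}
Let $g$ be a bounded real random variable, and let $A,B$ be random elements such that $B$ is a measurable function of $A$. If $(g,A)$ and $(g,B)$ have the same law, then $\E(g\mid A)=\E(g\mid B)$ almost surely.
\end{lemma}

\begin{proof}
The two conditional expectations have the same law, hence the same norm in $L^2$. The second is an orthogonal projection of the first, so they coincide.
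\end{proof}

\section{Contractable arrays}\label{appcontr}

A random array $X\colon\comb\NN k\to\Lambda$ is \emph{contractable} if the array $X(\sigma i_1,\dots,\sigma i_k)$ has the same law as $X$ for every $\sigma\in\Ic$. The following theorem is due to Kallenberg \cite{K92,K05}, who obtained it by comparing the representation formulas for contractable and for exchangeable arrays. Theorem \ref{exch} gives a proof which needs neither formula. It also shows that the extension can be taken to be, almost surely, a limit of a copy of the given array.

\begin{theorem}
Let $\Lambda$ be a compact metric space. Every contractable array $X\colon\comb\NN k\to\Lambda$ has the same law as the restriction to $\comb\NN k$ of an exchangeable array $Y\colon\inj\NN k\to\Lambda$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{exch} to the law of $X$. By contractability, the expectation on the right-hand side of c) equals $\E\,\phi(X|_{\comb nk})$ whenever $i_0<\dots<i_{n-1}$. Hence $Y|_{\comb nk}$ and $X|_{\comb nk}$ have the same law for every $n$.
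\end{proof}

\end{document}
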